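\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Harmonic LCM patterns and sunflowers with many petals]{The sharp exponent for harmonic LCM patterns and sunflowers with many petals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_k(N)$ be the largest reciprocal sum of a subset of $[N]$ in which no $k$ elements have equal pairwise least common multiples, and let $F_k(n)$ be the largest size of a $k$-sunflower-free family of subsets of $[n]$. Erd\H{o}s asked for estimates of both functions. We find the sharp constant in both problems when $k$ is allowed to grow:
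$$
f_k(N)=(\log N)^{1-\frac{1+o(1)}{k}},\qquad
F_k(n)=\Bigl(2-\frac{1+o(1)}{k}\Bigr)^{n}.
$$
The first formula holds if $(\log\log\log N)^3=o(k)$ and $k=o(\log\log N)$, and the second if $(\log n)^3=o(k)$ and $k=o(n)$. The lower bounds also hold for large fixed $k$, where they improve those of Tang and Zhang and of Deuber, Erd\H{o}s, Gunderson, Kostochka and Meyer. The matching upper bounds for fixed $k$ remain open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and background}
Let $k\ge3$. An \emph{LCM-$k$-tuple} consists of distinct positive integers $a_1,\dots,a_k$ for which $\lcm(a_i,a_j)$ takes a single value as $i<j$ vary. A set without such a tuple is \emph{LCM-$k$-free}. Put
\[
f_k(N):=\max\Bigl\{\sum_{a\in A}\frac1a:\ A\subseteq[N]\text{ is LCM-$k$-free}\Bigr\}.
\]
Erd\H{o}s~\cite{Er70} proved that $f_k(N)\ll_k\log N/\log\log N$ and asked how small a reciprocal sum still forces an LCM-$k$-tuple. This is Problem~\#856 in~\cite{EP}.

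\begin{prob}\label{prob:856}
Estimate $f_k(N)$.
\end{prob}

Tang and Zhang~\cite{TZ} gave polylogarithmic lower bounds and tied the problem to sunflower-free families. Luo, Yang and Zhu~\cite{LYZ}, following an idea of Chojecki, showed that $f_k(N)=(\log N)^{\gamma_k+o(1)}$ for fixed $k$. Their formula for $\gamma_k$ is a supremum over all uniform sunflower-free families, and it has not been evaluated for any $k$. For large $k$, the construction of~\cite{TZ} gives
\begin{equation}\label{eq:old}
\gamma_k\ge 1-\frac{(1+o(1))\log k}{2k}.
\end{equation}

\subsection{The sharp exponent}
Our main result identifies the saving in the exponent as $1/k$.

\begin{thm}\label{thm:lcm}
For every $\eps>0$ there is $C=C(\eps)$ such that the following hold for all $N\ge100$.
\begin{enumerate}
\item[(i)] If $k\ge C$, then $f_k(N)\ge C^{-1}(\log N)^{1-(1+\eps)/k}$.
\item[(ii)] If $k\ge C(\log\log\log N)^3$, then $f_k(N)\le C(\log N)^{1-(1-\eps)/k}$.
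\end{enumerate}
\end{thm}

Inverting these bounds gives an asymptotic formula for the longest tuple that a given reciprocal sum forces. Let $K(N,\delta)$ be the largest $k$ such that every $A\subseteq[N]$ with $\sum_{a\in A}1/a\ge\delta\log N$ contains an LCM-$k$-tuple.

\begin{cor}\label{cor:K}
Let $N\to\infty$ and $\delta\to0$ with $\log(1/\delta)=o\bigl(\log\log N/(\log\log\log N)^3\bigr)$. Then
\[
K(N,\delta)=(1+o(1))\frac{\log\log N}{\log(1/\delta)}.
\]
\end{cor}

\subsection{The sunflower problem}
Distinct sets $S_1,\dots,S_k$ form a \emph{$k$-sunflower} if their pairwise intersections all agree, and a \emph{$k$-cosunflower} if their pairwise unions all agree. Complementation exchanges the two notions. Let $F_k(n)$ be the largest size of a $k$-sunflower-free family of subsets of $[n]$, and let $\mu_k^{\mathrm S}:=\lim_{n\to\infty}F_k(n)^{1/n}$. The companion of Problem~\ref{prob:856} is the Erd\H{o}s--Szemer\'edi problem~\cite{Er70,ES}, which is \#857 in~\cite{EP}.

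\begin{prob}\label{prob:857}
Estimate $F_k(n)$.
\end{prob}

Erd\H{o}s and Szemer\'edi conjectured that $\mu_k^{\mathrm S}<2$. For $k=3$ see Naslund and Sawin~\cite{NS}. Buci\'c, He and Lee~\cite{BHL} recently proved the conjecture for all $k$. The best bounds we know of for large fixed $k$ are
\begin{equation}\label{eq:oldmu}
2-O\Bigl(\frac{\log\log k}{k}\Bigr)\le\mu_k^{\mathrm S}\le2-\frac{2}{ek^2}.
\end{equation}
The lower bound is due to Deuber, Erd\H{o}s, Gunderson, Kostochka and Meyer~\cite{DEGKM}, and the upper bound to Della Fiore; see~\cite{CD}. When $k$ grows with $n$, the sunflower lemma of~\cite{ALWZ,BCW} gives an upper bound with base $2-\Omega(1/(k\log n))$. We close the gap, including the leading constant, once $k$ exceeds a power of $\log n$.

\begin{thm}\label{thm:sun}
For every $\eps>0$ there is $C=C(\eps)$ such that the following hold for all $n\ge3$.
\begin{enumerate}
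\item[(i)] If $k\ge C$, then $F_k(n)\ge C^{-1}\bigl(2-\frac{1+\eps}{k}\bigr)^n$.
\item[(ii)] If $k\ge C(\log n)^3$, then $F_k(n)\le C\bigl(2-\frac{1-\eps}{k}\bigr)^n$.
\end{enumerate}
\end{thm}

The same holds layer by layer. Write $F_k(n,w)$ for the largest size of a $k$-sunflower-free family of $w$-subsets of $[n]$.

\begin{thm}\label{thm:layer}
For every $\eps>0$ there is $C=C(\eps)$ such that, if $n\ge3$, $k\ge C(\log n)^3$ and $n/k\le w\le n$, then
\[
C^{-1}e^{-(1+\eps)(n-w)/k}\binom nw\le F_k(n,w)\le Ce^{-(1-\eps)(n-w)/k}\binom nw .
\]
\end{thm}

For $w<n/k$ and the same $k$, the transversals of $w$ disjoint $(k-1)$-sets and Corollary~\ref{cor:uniform} give $(k-1)^w\le F_k(n,w)\le((1+\eps)k)^w$. So the Erd\H{o}s--Rado regime ends, and the Erd\H{o}s--Szemer\'edi regime begins, at $n=kw$.

For fixed $k$, our construction improves \eqref{eq:old} and the lower bound in \eqref{eq:oldmu}.

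\begin{cor}\label{cor:fixed}
As $k\to\infty$,
\[
\gamma_k\ge1-\frac1k-O\Bigl(\frac{\sqrt{\log k}}{k^{3/2}}\Bigr),\qquad
\mu_k^{\mathrm S}\ge2-\frac1k-O\Bigl(\frac{\sqrt{\log k}}{k^{3/2}}\Bigr).
\]
\end{cor}

We have not been able to prove the matching upper bounds for fixed $k$. The packing statement behind our upper bounds is false without a growth condition, since there are intersecting families of arbitrarily large spread~\cite{LSZ}. The argument of Section~\ref{sec:upper} would settle the fixed case if $k$-sunflower-free families of $s$-sets had at most $((1+o(1))k)^s$ members, uniformly in $s$. A proof of the Erd\H{o}s--Rado conjecture, which asks for a bound $C_k^s$, has been announced by OpenAI (see~\cite{CD}); we do not use it.

\begin{prob}
Is it true that $1-\gamma_k\sim 2-\mu_k^{\mathrm S}\sim1/k$ as $k\to\infty$?
\end{prob}

The construction of~\cite{TZ} prescribes the number of prime factors in each of many blocks, and every block costs a factor of about $\sqrt k$. We instead give the primes geometrically increasing weights and impose one congruence on the total weight. Fibres of a subset-sum map were already related to sunflowers by Alon, Shpilka and Umans~\cite{ASU}, in connection with a question of Coppersmith and Winograd. Our weights are distributed like the logarithmic random sets studied in~\cite{FGK}.

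For the upper bounds we find an almost optimal matching in a spread family. For sets of fixed size, the resulting sunflower bound is due to Kostochka, R\"odl and Talysheva~\cite{KRT}. We need unbounded size. We choose members inside sparse random sets and then reuse the points that were not chosen, in the spirit of the online sprinkling of Ferber and Vu~\cite{FV}.

Section~\ref{sec:prelim} collects notation and three probabilistic inputs. Section~\ref{sec:lower} proves all the lower bounds. Section~\ref{sec:pack} contains the packing argument, and Section~\ref{sec:upper} deduces the upper bounds and Corollary~\ref{cor:K}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and asymptotic conventions}
Logarithms are natural. Implied constants in $O(\cdot)$, $\ll$ and $\asymp$ are absolute unless a subscript shows otherwise. In particular they never depend on $k$.

Let $X$ be a finite set. Given $\pi=(\pi_x)_{x\in X}$, we write $\PP_\pi$ for the law of a random subset containing each $x$ independently with probability $\pi_x$. If $\pi_x=p$ for all $x$, we call this a random subset of \emph{density} $p$. For $t\ge0$, let $X(t)$ denote a random subset of density $1-e^{-t}$. The union of independent copies of $X(t)$ and $X(t')$ is distributed as $X(t+t')$.

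A \emph{down-set} is a family closed under taking subsets. A nonempty family $\mathcal G$ is \emph{$\kappa$-spread} if every set $Z$ lies in at most $\kappa^{-|Z|}|\mathcal G|$ of its members.

\subsection{Auxiliary probabilistic estimates}

\begin{lem}[Harris~\cite{Ha}]\label{lem:harris}
If $\mathcal B,\mathcal D\subseteq2^X$ are down-sets, then $\PP_\pi(\mathcal B\cap\mathcal D)\ge\PP_\pi(\mathcal B)\PP_\pi(\mathcal D)$.
\end{lem}

The next statement is the spread lemma, which originates in~\cite{ALWZ}. We use it in the form given by the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}.

\begin{lem}\label{lem:spread}
There is an absolute constant $K_0$ with the following property. If $\mathcal G$ is a $\kappa$-spread family of $s$-subsets of $X$, where $s\ge1$, and $K_0\log(2s)/\kappa\le p\le1$, then a random subset of $X$ of density $p$ contains a member of $\mathcal G$ with probability at least $1/2$.
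\end{lem}

\begin{lem}[Chernoff bound]\label{lem:chernoff}
Let $Z_1,\dots,Z_g\in[0,1]$ be adapted to a filtration. Suppose that the conditional mean of $Z_j$ given the past is at most a constant $m_j$. Let $Z=\sum_j Z_j$, $m\ge\sum_j m_j$ and $0<\eta\le1$. Then
\[
\PP\bigl(Z>(1+\eta)m\bigr)\le e^{-\eta^2m/3}.
\]
The same bound holds if $Z$ is replaced by any conditional expectation of $Z$.
\end{lem}

\begin{proof}
Since $(1+\eta)^{Z_j}\le1+\eta Z_j$, we have $\EE(1+\eta)^Z\le e^{\eta m}$. By Jensen's inequality this persists for conditional expectations of $Z$. Now apply Markov's inequality and $(1+\eta)\log(1+\eta)-\eta\ge\eta^2/3$.
\end{proof}

\section{Lower bounds via geometric weights}\label{sec:lower}

Throughout this section we assume that
\begin{equation}\label{eq:eta}
0<\eta\le\frac1{20},\qquad k\ge3,\qquad \eta^2k\ge8\log k.
\end{equation}
In particular $\eta^2k\ge1$ and $k\ge400$. All the lower bounds come from one construction.

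\begin{prop}\label{prop:construction}
Let $X$ be a finite set, let $\pi_x\in(0,1]$ for $x\in X$, and put $T=\sum_x\pi_x$. There is a down-set $\mathcal B\subseteq2^X$ with
\[
\PP_\pi(\mathcal B)\ge\tfrac12e^{-4\eta T/k}
\]
that can be partitioned into at most $2\eta^{-1}e^{(1+7\eta)T/k}$ families, each $k$-cosunflower-free.
\end{prop}

\begin{proof}
Put $h:=(1-5\eta)k$ and $M:=e^{T/h}$. Then $h\ge3k/4$ and $M\le e^{(1+7\eta)T/k}$.

\medskip\noindent\textbf{1. Weights.}
List $X$ as $x_1,x_2,\dots$ and define
\[
t_i:=\pi_{x_1}+\dots+\pi_{x_{i-1}},\qquad v(x_i):=\lfloor e^{t_i/h}\rfloor .
\]
These weights are integers in $[1,M]$. For $A\subseteq X$ and real $y\ge1$, let
\[
v(A):=\sum_{x\in A}v(x),\qquad v_y(A):=\sum_{x\in A,\ v(x)\le y}v(x).
\]
The points of weight at most $y$ form an initial segment $x_1,\dots,x_j$, and $t_j<h\log(\lfloor y\rfloor+1)$. We bound the contribution of $x_j$ by $y$ and compare the other terms with an integral. For $A$ with law $\PP_\pi$, this gives
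\begin{equation}\label{eq:mean}
\EE\, v_y(A)\le y+\int_0^{t_j}\lfloor e^{t/h}\rfloor\,dt
\le y+h\sum_{\ell=1}^{\lfloor y\rfloor}\ell\log\Bigl(1+\frac1\ell\Bigr)\le(h+1)y .
\end{equation}

\medskip\noindent\textbf{2. The down-set.}
Let $y_i:=(1+\eta)^i$ for $0\le i\le I$, where $I$ is the least integer with $y_I\ge M$. Then $I+1\le2+2T/(\eta k)$. Define
\[
\mathcal B:=\{A\subseteq X:\ v_{y_i}(A)\le(1+\eta)(h+1)y_i\text{ for }0\le i\le I\}.
\]
Each of the $I+1$ conditions defines a down-set. The variable $v_{y_i}(A)/y_i$ is a sum of independent terms in $[0,1]$. By \eqref{eq:mean} and Lemma~\ref{lem:chernoff}, each condition therefore fails with probability at most $e^{-\eta^2k/4}\le k^{-2}$. Lemma~\ref{lem:harris} now yields
\[
\PP_\pi(\mathcal B)\ge(1-k^{-2})^{I+1}\ge\exp\Bigl(-\frac4{k^2}-\frac{4T}{\eta k^3}\Bigr)\ge\tfrac12e^{-4\eta T/k}.
\]
Put $H:=(1+\eta)^2(h+1)$. Every $A\in\mathcal B$ satisfies
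\begin{equation}\label{eq:ballot}
v_y(A)\le Hy\qquad\text{for all }y\ge1 .
\end{equation}
Indeed, for $y\le y_I$ we round $y$ up to the next $y_i$, while for $y>y_I$ we have $v_y(A)=v_{y_I}(A)$.

\medskip\noindent\textbf{3. The partition.}
Let $Q:=\lceil M/\eta\rceil\le2M/\eta$, and partition $\mathcal B$ according to the residue of $v(A)$ modulo $Q$. Suppose that one class contains a $k$-cosunflower $A_1,\dots,A_k$ with union $U$. The sets $P_i:=U\setminus A_i$ are distinct and pairwise disjoint, and their weights are congruent modulo $Q$. At most one is empty. After relabelling, $P_2,\dots,P_k$ are thus disjoint nonempty subsets of $A_1$.

Let $y\in\{1,\dots,Q\}$ represent the common residue. For $i\ge2$, either $v(P_i)=y$ or $v(P_i)>Q$. A set of the first kind uses only points of weight at most $y$, so by \eqref{eq:ballot} there are at most $v_y(A_1)/y\le H$ of them. There are at most $v(A_1)/Q\le HM/Q\le\eta H$ sets of the second kind. Since $\eta k\ge1$, we obtain
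\[
k-1\le(1+\eta)^3(h+1)\le(1+\eta)^3(1-4\eta)k<(1-\eta)k\le k-1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lcm}(i) and~\ref{thm:sun}(i), and of Corollary~\ref{cor:fixed}]
First take $X=[n]$ and $\pi_x=1/2$, so that $T=n/2$. Complementing the members of the largest class in Proposition~\ref{prop:construction} gives
\begin{equation}\label{eq:lowerF}
F_k(n)\ge\frac\eta4\,2^ne^{-(1+11\eta)n/(2k)}\ge\frac\eta4\Bigl(2-\frac{1+11\eta}{k}\Bigr)^n .
\end{equation}

Next let $X$ be the set of primes up to $N$ and take $\pi_p=1/(p+1)$. Then $T=\log\log N+O(1)$ by Mertens' theorem. Identify a subset of $X$ with the product $a$ of its elements. Unions become least common multiples, and $\PP_\pi(\{a\})$ is proportional to $1/a$. The condition $a\le N$ defines a down-set $\mathcal D$. By Lemma~\ref{lem:harris}, some class $\mathcal A$ satisfies
\[
\PP_\pi(\mathcal A\cap\mathcal D)\ge\frac\eta4e^{-(1+11\eta)T/k}\,\PP_\pi(\mathcal D).
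\]
The integers in $\mathcal A\cap\mathcal D$ form an LCM-$k$-free subset of $[N]$. Hence
\begin{equation}\label{eq:lowerf}
f_k(N)\ge\frac\eta4e^{-(1+11\eta)T/k}\sum_{\substack{a\le N\\ a\text{ squarefree}}}\frac1a\gg\eta\,(\log N)^{1-(1+11\eta)/k}.
\end{equation}

Taking $\eta=\min(\eps/11,1/20)$ in \eqref{eq:lowerF} and \eqref{eq:lowerf} proves part (i) of both theorems. Taking $\eta=\sqrt{8(\log k)/k}$ proves the corollary.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:layer}]
Put $r=n-w$. We need a dense $k$-cosunflower-free family of $r$-subsets of $[n]$. Step~3 above shows that some member of any $k$-cosunflower has at least $k-1$ points. So the whole layer will do if $r\le k-2$.

Assume that $r\ge k-1$. Apply Proposition~\ref{prop:construction} with $X=[n]$ and $\pi_x=\min\{1,(1+\eta)r/n\}$, so that $T\le(1+\eta)r$. Let $b_j$ be the proportion of $j$-sets that belong to $\mathcal B$. Since $\mathcal B$ is a down-set, $b_j$ is nonincreasing. The usual lower tail bound for the binomial distribution gives
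\[
\tfrac12e^{-4\eta T/k}\le\PP_\pi(\mathcal B)\le b_r+\PP_\pi(|A|<r)\le b_r+e^{-\eta^2r/3}.
\]
By \eqref{eq:eta}, the last term is at most $e^{-13r/k}\le\frac14e^{-4\eta T/k}$. So $b_r\ge\frac14e^{-4\eta T/k}$, and some class contains a proportion at least $\frac\eta8e^{-(1+11\eta)(1+\eta)r/k}$ of all $r$-sets. Choose $\eta$ small in terms of $\eps$.
\end{proof}

\section{Packing a spread family}\label{sec:pack}

\begin{prop}\label{prop:pack}
For every $\eps>0$ there is $C=C(\eps)$ such that the following holds. Let $n\ge3$, $|X|\le n$ and $\kappa\ge C(\log n)^3$. Then every $\kappa$-spread family $\mathcal G$ of $s$-subsets of $X$, with $s\ge1$, has at least $(1-\eps)\kappa$ pairwise disjoint members.
\end{prop}

Applying Lemma~\ref{lem:spread} to the parts of a random partition finds only about $\kappa/\log(2s)$ disjoint members. To remove the logarithm, we show that almost all of a random set can be used again after a member has been chosen inside it.

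\subsection{Recycling random sets}
A \emph{list} $\mathcal L$ is a finite, possibly empty, sequence of distinct nonempty subsets of $X$. For $Y\subseteq X$, let $\mathcal L(Y)$ be the first term of $\mathcal L$ contained in $Y$, and let $\mathcal L(Y)=\varnothing$ if there is none. Note that
\begin{equation}\label{eq:consistent}
\mathcal L(Y\setminus\{x\})=\mathcal L(Y)\qquad\text{whenever }x\notin\mathcal L(Y).
\end{equation}

\begin{lem}\label{lem:recycle}
Let $0<\eta\le1$ and $0<(1+\eta)q\le\theta$. Let $Y_1,\dots,Y_g$ be independent copies of $X(\theta)$. For $j=1,\dots,g$ in turn, draw a list $\mathcal L_j$ and put $B_j:=\mathcal L_j(Y_j)$. Assume that $\mathcal L_j$ is drawn with fresh randomness from a distribution determined by the history $H_{j-1}:=(\mathcal L_i,B_i)_{i<j}$, and that
\[
\PP(x\in B_j\mid H_{j-1})\le q\qquad\text{for all $x$ and $j$.}
\]
Then, using additional randomness, one can construct a set $W$ that is distributed as $X(g\theta-(1+\eta)gq)$, is independent of $H_g$, and satisfies
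\[
\PP\bigl(W\not\subseteq Y_1\cup\dots\cup Y_g\bigr)\le|X|\exp\Bigl(-\frac{\eta^2gq}{3\theta}\Bigr).
\]
\end{lem}

\begin{proof}
Put $p=1-e^{-\theta}$. Order $X$, and write $X_{<x}$ for the set of points before $x$. Define
\[
\rho_{j,x}:=\PP\bigl(x\in Y_j\mid \mathcal L_j,\ B_j,\ Y_j\cap X_{<x}\bigr).
\]
If $x\in B_j$, then $\rho_{j,x}=1$, and we set $d_{j,x}:=0$. If $x\notin B_j$, then by \eqref{eq:consistent} deleting $x$ from $Y_j$ preserves the conditioning event. Hence $\rho_{j,x}\le p$, and we set
\[
d_{j,x}:=\log\frac{1-\rho_{j,x}}{1-p}\le\frac{p-\rho_{j,x}}{1-p}.
\]
In both cases $d_{j,x}$ is a function of $(\mathcal L_j,Y_j)$ with
\begin{equation}\label{eq:d}
0\le d_{j,x}\le\theta,\qquad 1-\rho_{j,x}\le e^{-\theta+d_{j,x}}.
\end{equation}

Let $m=\PP(x\in B_j\mid\mathcal L_j)$. Given $\mathcal L_j$, the mean of $\rho_{j,x}\mathbf 1_{x\notin B_j}$ is the probability that $x\in Y_j\setminus B_j$, which is $p-m$. Therefore
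\[
\EE(d_{j,x}\mid\mathcal L_j)\le\frac{p(1-m)-(p-m)}{1-p}=m.
\]
The set $Y_j$ is independent of $\mathcal L_j$ and all earlier variables taken together. It follows that the conditional mean of $d_{j,x}$ given $(\mathcal L_i,Y_i)_{i<j}$ is at most $q$. Apply Lemma~\ref{lem:chernoff} to the variables $d_{j,x}/\theta$. Outside an event of probability at most $|X|\exp(-\eta^2gq/(3\theta))$, we have
\begin{equation}\label{eq:load}
\sum_{j=1}^gd_{j,x}\le(1+\eta)gq\qquad\text{for all }x\in X.
\end{equation}

Let $Y=Y_1\cup\dots\cup Y_g$. Given $H_g$, the sets $Y_j$ are independent, and $Y_j$ has the law of $X(\theta)$ conditioned on $\mathcal L_j(Y_j)=B_j$. Thus
\[
r_x:=\PP\bigl(x\in Y\mid H_g,\ (Y_j\cap X_{<x})_{j\le g}\bigr)=1-\prod_{j=1}^g(1-\rho_{j,x}).
\]
Put $p^*=1-e^{-g\theta+(1+\eta)gq}$. We may assume that $p^*>0$, since otherwise $W=\varnothing$ works. We construct $W$ point by point, using independent coins.
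\begin{itemize}
\item If $r_x\ge p^*$, include $x$ with probability $p^*/r_x$ when $x\in Y$, and omit it when $x\notin Y$.
\item If $r_x<p^*$, include $x$ with probability $p^*$.
\end{itemize}
Given $H_g$, the sets $Y_j\cap X_{<x}$ and the earlier coins, $x$ is included with probability exactly $p^*$. So $W$ has the required law and is independent of $H_g$. When \eqref{eq:load} holds, \eqref{eq:d} gives $r_x\ge p^*$ for every $x$, and then $W\subseteq Y$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pack}}

\begin{proof}
Fix an integer $D\ge\max(20,10/\eps)$ and put $\eta=1/D$. Let $C_1$ be large in terms of $\eta$, and let $C$ be large in terms of $\eta$ and $C_1$. Summing the spread condition over singletons gives $1\le s\le n/\kappa$, so $s,\kappa\le n$. Define
\begin{gather*}
G:=\Bigl\lfloor\frac{\kappa}{C_1\log n}\Bigr\rfloor,\qquad \theta_0:=\frac{\log D}{G},\qquad p_0:=1-e^{-\theta_0},\\
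p:=\frac{p_0}{1-\eta},\qquad\theta:=-\log(1-p),\qquad q:=\frac{(1+\eta)^2}{(1-\eta)\kappa}.
\end{gather*}
Then
\begin{equation}\label{eq:sizes}
\frac{C_1\log n}{\kappa}\le p_0\le p\le\theta\ll_\eta\frac{\log n}{\kappa},\qquad (1+\eta)q\le\theta .
\end{equation}

\medskip\noindent\textbf{1. A random list with small marginals.}
Call a list of members of $\mathcal G$ \emph{reliable} if it returns $\varnothing$ on $X(\theta_0)$ with probability at most $\eta^2$.

Let $c$ be a probability measure on $X$. The average of $c(B)$ over $B\in\mathcal G$ is at most $1/\kappa$. By Markov's inequality, the members with $c(B)\le(1+\eta)/\kappa$ make up a proportion at least $\eta/2$ of $\mathcal G$. They therefore form an $(\eta\kappa/2)$-spread family. Apply Lemma~\ref{lem:spread} to $\lceil2\log_2D\rceil$ independent random sets of density $2K_0\log(2s)/(\eta\kappa)$. Their union has density at most $p_0$ by \eqref{eq:sizes}. So any ordering $\mathcal L_c$ of this subfamily is reliable, and
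\[
\sum_{x}c(x)\,\PP\bigl(x\in\mathcal L_c(X(\theta_0))\bigr)\le\frac{1+\eta}\kappa .
\]
There are finitely many lists. By the minimax theorem, there is a random reliable list $\mathcal L$, independent of the set to which it is applied, such that
\begin{equation}\label{eq:marginal}
\PP\bigl(x\in\mathcal L(X(\theta_0))\bigr)\le\frac{1+\eta}\kappa\qquad\text{for all }x\in X.
\end{equation}

\medskip\noindent\textbf{2. Good sets.}
Call a set $V\subseteq X$ \emph{good} if $\mathcal L(V\cap X(\theta))$ is empty with probability at most $\eta$ and contains each given point with probability at most $q$. We claim that a random set $V$ of density $1-\eta$ is good with probability at least $1-2\eta$.

Since $e^{-G\theta_0}=\eta$, we may write $V=Z_1\cup\dots\cup Z_G$ with independent copies $Z_i$ of $X(\theta_0)$. Given $V$, each $Z_i$ is a random subset of $V$ of density $p$, so it has the law of $V\cap X(\theta)$. By reliability and Markov's inequality, the first condition for goodness fails with probability at most $\eta$.

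For the second condition, put $\chi_x(Z):=\PP_{\mathcal L}\bigl(x\in\mathcal L(Z\cup\{x\})\bigr)$. This depends only on $Z\setminus\{x\}$. Hence \eqref{eq:marginal} gives $\EE\chi_x(Z_i)\le u:=(1+\eta)/(\kappa p_0)$, and
\[
\PP\bigl(x\in\mathcal L(Z_1)\mid V\bigr)\le p\,\EE\bigl(\chi_x(Z_1)\mid V\bigr)=\frac pG\,\EE\Bigl(\sum_{i=1}^G\chi_x(Z_i)\Bigm|V\Bigr).
\]
By Lemma~\ref{lem:chernoff}, the right side exceeds $(1+\eta)pu=q$ with probability at most $e^{-\eta^2Gu/3}$. We have $Gu\gg_\eta\kappa/(\log n)^2\ge C\log n$, so this probability is at most $\eta/n$. A union bound over $x$ proves the claim.

\medskip\noindent\textbf{3. The selection process.}
Put
\[
g:=\Bigl\lfloor\frac{\eta^2}\theta\Bigr\rfloor,\qquad \Delta:=(1+\eta)gq,\qquad R:=\Bigl\lfloor\frac{\eta-\eta^2}\Delta\Bigr\rfloor .
\]
Then $\Delta\le g\theta\le\eta^2$, $R\le\kappa\le n$, and $gq/\theta\gg_\eta\kappa/(\log n)^2$.

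Let $W_0$ be a copy of $X(g\theta-\Delta)$. We run $R$ rounds of $g$ steps each. The \emph{history} records only the lists used and the sets they return. Before round $r$ we will have a set $W_{r-1}$ that is distributed as $W_0$ and is independent of the history.

In round $r$, take a fresh copy $S_r$ of $X(\Delta)$, so that $W_{r-1}\cup S_r$ is distributed as $X(g\theta)$. Sample $(Y_1,\dots,Y_g)$ from the law of $g$ independent copies of $X(\theta)$ conditioned to have union $W_{r-1}\cup S_r$. Then $Y_1,\dots,Y_g$ are independent copies of $X(\theta)$, and they are independent of the history of the earlier rounds.

At step $j$, let $U$ be the union of all sets returned so far, in this and earlier rounds. If $X\setminus U$ contains a good set, let $V$ be the first one in some fixed order. Draw a fresh copy of $\mathcal L$ and obtain $\mathcal L_j$ by deleting the terms not contained in $V$. If $X\setminus U$ contains no good set, let $\mathcal L_j$ be empty. Return $B_j=\mathcal L_j(Y_j)$.

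By the definition of a good set, $B_j$ contains any given point with conditional probability at most $q$, given the history. We may therefore apply Lemma~\ref{lem:recycle} conditionally on the history of the earlier rounds. It provides a set $W_r$, distributed as $W_0$ and independent of the history through round $r$, with
\begin{equation}\label{eq:contain}
\PP(W_r\not\subseteq W_{r-1}\cup S_r)\le n\exp\Bigl(-\frac{\eta^2gq}{3\theta}\Bigr)\le\frac\eta n .
\end{equation}

\medskip\noindent\textbf{4. Counting the disjoint members.}
The set $W_0\cup S_1\cup\dots\cup S_R$ is a random set of density at most $g\theta+R\Delta\le\eta$. Add independent points to enlarge it to a random set $J$ of density exactly $\eta$. Let $E$ be the event that $X\setminus J$ is good and that $W_r\subseteq W_{r-1}\cup S_r$ for all $r\le R$. By Step~2 and \eqref{eq:contain}, $\PP(E)\ge1-3\eta$.

On $E$ all returned sets lie in $J$, so a good set is available at every step. Availability is determined by the history. When a good set is available, the step returns $\varnothing$ with conditional probability at most $\eta$. So each of the $gR$ steps returns a member of $\mathcal G$ inside $J$ with probability at least $1-4\eta$. The returned members are pairwise disjoint by construction.

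Write $\nu(Z)$ for the largest number of pairwise disjoint members of $\mathcal G$ inside $Z$. We have shown that $\EE\,\nu(J)\ge(1-4\eta)gR$. Now assign the points of $X$ independently and uniformly to $D$ parts. Each part is distributed as $J$, and $R\Delta\ge\eta-2\eta^2$. Hence
\[
\nu(X)\ge D(1-4\eta)gR\ge\frac{(1-4\eta)(1-2\eta)}{(1+\eta)q}\ge(1-10\eta)\kappa\ge(1-\eps)\kappa .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:uniform}
For every $0<\eps\le1$ there is $C=C(\eps)$ such that the following holds for $n\ge3$ and $k\ge C(\log n)^3$. A $k$-sunflower-free family $\mathcal F$ on at most $n$ points has at most $((1+\eps)k)^s$ members of size $s$, for each $s\ge0$. Consequently
\begin{equation}\label{eq:weighted}
\sum_{S\in\mathcal F}z^{|S|}\le\frac2\eps,\qquad\text{where }z:=\frac1{(1+\eps)^2k}\ge\frac{1-2\eps}{k}.
\end{equation}
\end{cor}

\begin{proof}
Put $\kappa=(1+\eps)k$, and suppose that the family $\mathcal H$ of $s$-element members of $\mathcal F$ has $|\mathcal H|>\kappa^s$. Choose an inclusion-maximal set $Z$ that lies in at least $\kappa^{-|Z|}|\mathcal H|$ members of $\mathcal H$. Then $|Z|<s$, and by maximality $\{S\setminus Z:Z\subseteq S\in\mathcal H\}$ is $\kappa$-spread. Proposition~\ref{prop:pack}, applied with $\eps/2$, finds $k$ pairwise disjoint members of this family. Adding $Z$ to each gives a $k$-sunflower, a contradiction. Summing a geometric series gives \eqref{eq:weighted}.
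\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section $0<\eps\le1$, and $z$ is as in \eqref{eq:weighted}. We prove the upper bounds with $2\eps$ in place of $\eps$, which is enough. The averaging arguments follow~\cite{Er70,ES,TZ}, and the first one is in the weighted form used in~\cite{LYZ}.

\begin{proof}[Proof of Theorem~\ref{thm:lcm}(ii)]
Let $A\subseteq[N]$ be LCM-$k$-free and put $L=\log\log N$. Below, $m$ ranges over the positive integers with no prime factor above $N$, and $\omega(m)$ is the number of distinct primes dividing $m$. Let $\mathcal F_m$ consist of the sets $S$ of prime divisors of $m$ for which $m/\prod_{p\in S}p\in A$. Since $\lcm(m/d,m/d')=m/\gcd(d,d')$, a $k$-sunflower in $\mathcal F_m$ would give an LCM-$k$-tuple in $A$. So $\mathcal F_m$ is $k$-sunflower-free.

Expanding the product and collecting terms gives
\begin{equation}\label{eq:double}
\Bigl(\sum_{a\in A}\frac1a\Bigr)\prod_{p\le N}\Bigl(1+\frac zp\Bigr)=\sum_m\frac1m\sum_{S\in\mathcal F_m}z^{|S|}.
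\end{equation}
Our hypothesis on $k$ allows us to use Corollary~\ref{cor:uniform} with $n=\lceil6L\rceil$. If $\omega(m)\le6L$, the inner sum is therefore at most $2/\eps$. If $\omega(m)>6L$, it is at most $2^{\omega(m)}\le2^{-6L}4^{\omega(m)}$. By Mertens' theorem and $6\log2>4$, the right side of \eqref{eq:double} is at most
\[
\frac2\eps\prod_{p\le N}\Bigl(1+\frac1{p-1}\Bigr)+2^{-6L}\prod_{p\le N}\Bigl(1+\frac4{p-1}\Bigr)\ll\frac{\log N}\eps .
\]
Since $0<z\le1$, the product on the left side of \eqref{eq:double} is at least $\prod_{p\le N}(1+1/p)^z\gg(\log N)^z$. Hence
\[
\sum_{a\in A}\frac1a\ll\eps^{-1}(\log N)^{1-z}\le\eps^{-1}(\log N)^{1-(1-2\eps)/k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
Put $L=\log\log N$ and $\lambda=\log(1/\delta)$, and fix $0<\eps<1/4$. By hypothesis, $\lambda\to\infty$ and $L/(\lambda(\log L)^3)\to\infty$. For $k=\lfloor(1-2\eps)L/\lambda\rfloor$ and large $N$, Theorem~\ref{thm:lcm}(ii) gives
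\[
f_k(N)\le Ce^{-\lambda(1-\eps)/(1-2\eps)}\log N<\delta\log N,
\]
so $K(N,\delta)\ge k$. For $k\ge(1+2\eps)L/\lambda$ and large $N$, Theorem~\ref{thm:lcm}(i) gives
\[
f_k(N)\ge C^{-1}e^{-\lambda(1+\eps)/(1+2\eps)}\log N\ge\delta\log N,
\]
so $K(N,\delta)<k$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sun}(ii)]
Let $\mathcal F\subseteq2^{[n]}$ be $k$-sunflower-free. For each $Z\subseteq[n]$, the family $\{S\setminus Z:Z\subseteq S\in\mathcal F\}$ is also $k$-sunflower-free. The binomial theorem and \eqref{eq:weighted} give
\[
|\mathcal F|=\sum_{S\in\mathcal F}\sum_{Z\subseteq S}(1-z)^{|Z|}z^{|S\setminus Z|}
\le\frac2\eps\sum_{Z\subseteq[n]}(1-z)^{|Z|}=\frac2\eps(2-z)^n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:layer}]
Let $\mathcal F\subseteq\binom{[n]}w$ be $k$-sunflower-free. Put $r=n-w$, $\kappa=(1+\eps)k$ and $s=\lfloor r/\kappa\rfloor$. Then $s\le n/k\le w$. The bound is trivial if $s=0$, so assume that $s\ge1$. By Corollary~\ref{cor:uniform}, each $(w-s)$-set lies in at most $\kappa^s$ members of $\mathcal F$. Thus $|\mathcal F|\binom ws\le\binom n{w-s}\kappa^s$. Since $\binom nw\binom ws=\binom n{w-s}\binom{r+s}s$, Stirling's formula gives
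\[
\frac{|\mathcal F|}{\binom nw}\le\frac{\kappa^s}{\binom{r+s}s}\le\frac{\kappa^ss!}{r^s}\le\frac{s!}{s^s}\ll_\eps e^{-(1-\eps)s}\ll e^{-(1-2\eps)r/k}.\qedhere
\]
\end{proof}

\end{document}
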